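\documentclass{article}
\usepackage{amssymb,amsmath}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E\,}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Permanents, Schur powers and dominance\\ up to a universal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the permanent of a correlation matrix and the largest eigenvalue of its Schur power both lie between two fixed powers of an explicit determinantal quantity. Hence Lieb's permanental dominance conjecture is true up to a universal exponent, for all orders, all permutation groups and all characters. So is Soules' permanent-on-top conjecture, for which we show that the exponent cannot be less than 2. We also prove Lieb's conjecture itself for every transitive group of degree $n$ with a base of at most $n/36$ points.
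\end{abstract}

\section*{-1. Introduction}

Lieb conjectured in 1966 that the permanent of a positive semi-definite matrix dominates all of its normalized generalized matrix functions $d^G_\chi$. Section 0 recalls this problem and its connection with the largest eigenvalue $\Lambda(A)$ of the Schur power. In Section~\ref{new} we introduce a determinantal quantity $K(A)$. We bound the permanent from below by a power of it (Theorem~\ref{lower}), and $\Lambda(A)$ from above by another power (Theorem~\ref{upper}). In Section~\ref{gmf} these combine to give our main result, Theorem~\ref{main}: there is an absolute constant $C$ such that
$$d^G_\chi(A)\le\Lambda(A)\le(\per A)^C$$
for every correlation matrix $A$ of any order, every group $G$ and every irreducible character $\chi$. The second inequality fails for $C<2$ (Theorem~\ref{two}), and Conjecture~\ref{conj} says that it holds for $C=2$. Theorem~\ref{base} proves Lieb's inequality, with no loss, for a large class of groups.

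Our constant $C$ is effective but large, and Lieb's conjecture in its exact form remains open in general. Earlier partial results are reviewed at the end of the paper.

\section*{0. Old inequalities on permanents and generalized matrix functions}

Let $A=(a_{i,j})$ be a positive semi-definite Hermitian $n\times n$ matrix, in symbols $A\ge0$. For a subgroup $G$ of the symmetric group $\mathfrak S_n$ and an irreducible character $\chi$ of $G$, put
$$d^G_\chi(A)=\frac1{\chi(1)}\sum_{\sigma\in G}\chi(\sigma)\prod_{i=1}^na_{i,\sigma(i)}.$$
The trivial and the sign character of $\mathfrak S_n$ give $\per A$ and $\det A$. Schur [Sc] proved that always $d^G_\chi(A)\ge\det A$. On the side of the permanent, Marcus [Mar] showed that $\per A\ge\prod a_{i,i}$, and Lieb [L] that
\begin{equation}\label{L}
\per A\ge\per A'\cdot\per A''
\end{equation}
for complementary principal submatrices $A'$, $A''$. Frenkel [F] carried Lieb's inequalities over to pfaffians and hafnians, and applied the result to products of real linear functionals. The two problems left open in [F] have recently been solved [MO, OG]. The counterpart of Schur's theorem conjectured in [L] is still open:
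\begin{equation}\label{PD}
d^G_\chi(A)\le\per A.
\end{equation}

The \emph{Schur power} $\mathcal S(A)$ is the $n!\times n!$ matrix with entries $\prod_ia_{\sigma(i),\tau(i)}$, where $\sigma,\tau\in\mathfrak S_n$. Let $\Lambda(A)$ be its largest eigenvalue. By the orthogonality relations, $d^G_\chi(A)$ is the Rayleigh quotient of $\mathcal S(A)$ at the vector $\chi$, extended by zero. Also, $n!\per(A\circ B)=\tr\mathcal S(A)\mathcal S(B)^T$ for the entrywise product $A\circ B$. Therefore
\begin{equation}\label{ray}
d^G_\chi(A)\le\Lambda(A),\qquad \per(A\circ B)\le\Lambda(A)\prod b_{i,i}\quad(B\ge0).
\end{equation}
Soules' permanent-on-top conjecture asserted that $\Lambda(A)=\per A$. It was disproved by Shchesnovich [Sh], and Drury [D] disproved even the weaker inequality $\per(A\circ B)\le\per A\prod b_{i,i}$ proposed by Bapat and Sunder. See [W] for a survey.

Since $\mathcal S(A)$ is a principal submatrix of $A^{\otimes n}$, both $\per A$ and $\Lambda(A)$ are increasing in the positive semi-definite order. If $T$ is a positive diagonal matrix, then replacing $A$ by $T^{1/2}AT^{1/2}$ multiplies $\per A$, $\Lambda(A)$ and $d_\chi^G(A)$ by $\det T$. All three vanish if some $a_{i,i}$ does. So it suffices to study \emph{correlation matrices}, those $A\ge0$ with all $a_{i,i}=1$.

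\section{New inequalities on permanents and Schur powers}\label{new}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For $A\ge0$ define
$$K(A)=\inf\left\{\frac{(\det D)^2}{\det(2D-A)}\;:\;D\text{ diagonal},\ 2D>A\right\}.$$
Like the permanent, $K$ is increasing, and $K(T^{1/2}AT^{1/2})=\det T\cdot K(A)$.

In the rest of this section $A$ is a correlation matrix and $x_1,\dots,x_n\in\C^n$ are the columns of $A^{1/2}$. They are unit vectors with $x_i^*x_j=a_{i,j}$ and $\sum x_ix_i^*=A$. If $g\in\C^n$ has the standard Gaussian density $\pi^{-n}e^{-|g|^2}$, the complex Wick formula gives
\begin{equation}\label{wick}
\per A=\E\prod_{i=1}^n|x_i^*g|^2.
\end{equation}

For positive $s=(s_1,\dots,s_n)$, let $H=H(s)=\sum s_ix_ix_i^*$. Its eigenvalues $\mu_1,\dots,\mu_n$ are those of the matrix $(\sqrt{s_is_j}\,a_{i,j})$, so $\sum\mu_i=\sum s_i$ and
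\begin{equation}\label{HS}
\sum_i\left(\mu_i-\tfrac12\right)^2=\sum_i\left(s_i-\tfrac12\right)^2+\sum_{i\ne j}s_is_j|a_{i,j}|^2.
\end{equation}
Put $\ph(\tau)=2\tau-1-\log2\tau$. The substitution $D=\diag(1/(2s_i))$ shows that
\begin{equation}\label{psi}
\log K(A)=\min_{H(s)<I}\Psi(s),\qquad \Psi(s)=\sum_i\ph(s_i)+\sum_i\ph(1-\mu_i).
\end{equation}
The minimum is attained because $\Psi\to\infty$ at the boundary of its domain. For $0<\tau\le1$ we have
\begin{equation}\label{phi}
\tfrac12\left(\tau-\tfrac12\right)^2\le\ph(\tau),\qquad\log(1/\tau)\le2+\ph(\tau).
\end{equation}
In the other direction, $\ph(\tau)\le C(\tau-\frac12)^2$ for $\frac14\le\tau\le1$, and $\ph(\tau)\le\log(1/\tau)$ for $\tau\le\frac12$.

Given $s$ with $H<I$, we let $U$ be the span of the eigenvectors of $H$ with eigenvalue greater than $3/4$, and put
$$k=\dim U,\qquad Y=\sum_{\mu_i>3/4}\log\frac1{1-\mu_i}.$$

\subsection{Dilution}

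For $t\in[0,1]^n$ and $T=\diag(t_i)$, consider the correlation matrix
$$A_t=T^{1/2}AT^{1/2}+I-T.$$
The use of subharmonicity in the next proof follows an idea from Zhang's solution of Chollet's conjecture [Zh, Lemma 3.1]; compare also [BC]. Here we keep the Laplacian instead of using only its sign.

\begin{theorem}\label{dil}
The function $t\mapsto\per A_t$ is nondecreasing in each variable. There exists $\theta\in(0,1]^n$ such that $\|A_\theta\|\le7$ and
$$\frac16\sum_i\log\frac1{\theta_i}+\frac1{36}\|A_\theta-I\|_2^2\le\log\per A.$$
\end{theorem}

\begin{proof}
Expanding in principal subpermanents and using \eqref{wick}, we get
$$Z(t):=\per A_t=\E W,\qquad W=\prod_if_i,\qquad f_i=1-t_i+t_i|x_i^*g|^2.$$
Subscripts on $Z$ or $W$ will mean that the corresponding coordinates of $t$ are set to zero. Assume that all $t_i<1$. For a unit vector $v$, let $\partial$, $\bar\partial$ be the complex derivatives in the direction $v$. Then $\partial\bar\partial F\ge F\,\partial\bar\partial\log F$ for every smooth positive function $F$, and
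$$\partial\bar\partial\log f_j=t_j(1-t_j)|x_j^*v|^2/f_j^2.$$

Take first $v=x_i$ and $F=W_i$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align}
\frac{\partial Z}{\partial t_i}=\E(|x_i^*g|^2-1)W_i=\E\partial\bar\partial W_i
&\ge\sum_{j\ne i}t_j(1-t_j)|a_{i,j}|^2\,\E\frac{W_{ij}}{f_j}\notag\\
&\ge\sum_{j\ne i}t_j(1-t_j)|a_{i,j}|^2\,\frac{Z_{ij}^2}{Z_i}.\label{der}
\end{align}
So $Z$ is nondecreasing, by continuity on the closed cube. In particular $1\le Z_i\le Z$.

Take next any $v$ and $F=We^{-|g|^2}$. Since $\int\partial\bar\partial F=0$, we get $\E W\partial\bar\partial\log W\le Z$. As $\E(W/f_j^2)=\E(W_j/f_j)\ge Z_j^2/Z$, this yields
\begin{equation}\label{CR}
\sum_jt_j(1-t_j)\left(\frac{Z_j}Z\right)^2x_jx_j^*\le I.
\end{equation}

Now let $t$ minimize $\log Z(t)-\frac16\sum\log t_i$ on $(0,\frac12]^n$, and set $\theta=2t$. Comparison with the point $(\frac12,\dots,\frac12)$ shows that
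\begin{equation}\label{cmp}
\log Z(t)+\frac16\sum_i\log\frac1{\theta_i}\le\log\per A.
\end{equation}
Since $Z$ is affine in $t_j$, minimality gives $1-Z_j/Z=t_j\,\partial\log Z/\partial t_j\le1/6$. By \eqref{CR}, $\sum t_jx_jx_j^*\le3I$. Hence $\|A_\theta\|\le7$, and the weights
$$w_{ij}=\tfrac43t_it_j|a_{i,j}|^2\qquad(i\ne j)$$
satisfy $\sum_jw_{ij}\le2$ for every $i$.

Let $m(\tau)=\sum_{\mathcal M}\prod_{ij\in\mathcal M}\tau w_{ij}$, where $\mathcal M$ runs over all sets of disjoint pairs from $\{1,\dots,n\}$. Subscripts on $m$ indicate deleted points, so that $m'=\sum_{i<j}w_{ij}m_{ij}$. Put $\tau(\lambda)=(3\lambda^2-\lambda^3)/2$. From \eqref{der}, $Z_i\le Z$ and $t_j\le\frac12$, we obtain for $0\le\lambda\le1$ that
$$\frac{\mathrm d}{\mathrm d\lambda}Z(\lambda t)^2\ge\tau'(\lambda)\sum_{i<j}w_{ij}Z_{ij}(\lambda t)^2.$$
The same holds for all principal submatrices. Induction on their size gives $Z(\lambda t)^2\ge m(\tau(\lambda))$, so $Z(t)^2\ge m(1)$. Next,
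$$m=m_i+\tau\sum_jw_{ij}m_{ij}\le(1+2\tau)m_i,$$
and likewise $m_i\le(1+2\tau)m_{ij}$. Thus $m'/m\ge(1+2\tau)^{-2}\sum_{i<j}w_{ij}$, and
$$2\log Z(t)\ge\log m(1)\ge\frac13\sum_{i<j}w_{ij}=\frac1{18}\|A_\theta-I\|_2^2.$$
Together with \eqref{cmp}, this proves the theorem.
\end{proof}

\subsection{Permanents}

A bound on $\|A-I\|_2$ does not control the permanent. For example, let all off-diagonal entries be $\lambda/n$. Then $\|A-I\|_2\le\lambda$, but $\per A$ is exponentially large in $n$ as soon as $\lambda>1$, that is, as soon as the largest eigenvalue stays above 2. The next lemma detects this threshold exactly.

\begin{lemma}\label{shift}
Suppose that $\|A\|\le7$. If $u$ is a standard Gaussian vector in a $k$-dimensional subspace $U$ of $\C^n$, then
$$\per A\ge\exp\left(-Ck-C\|A-I\|_2^2\right)\,\E\prod_i\left(1+|x_i^*u|^2\right)^{1/2}.$$
\end{lemma}

\begin{proof}
For $\omega\in\C$ and $\alpha=|\omega|^2$, let $\eta$ be a complex random variable with density
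$$p_\omega(\eta)=\frac{|\eta|^2e^{-|\eta-\omega|^2}}{\pi(1+\alpha)}.$$
A direct calculation gives
$$\E\eta=\omega+\frac\omega{1+\alpha},\qquad\Var\eta=1+\frac1{(1+\alpha)^2}\le2.$$
So every complex number is the mean of some $p_\omega$, and $|\E\eta|^2\le4\alpha$.

We have $|\nabla p_\omega(\omega+\zeta)|\le C(1+|\zeta|)^3e^{-|\zeta|^2}$, uniformly in $\omega$. The function $w\mapsto\E\log|\eta+w|^2$ is a convolution, and its second derivatives can be computed by putting one derivative on $p_\omega$ and one on the logarithm. Since $1/|\zeta|$ is locally integrable, they are bounded by an absolute constant. By Taylor's formula,
\begin{equation}\label{tay}
\E\log|\eta+w|^2\ge\E\log|\eta|^2-C\,\E|w|^2
\end{equation}
for every random variable $w$ of mean zero that is independent of $\eta$.

Let $\Pi$ be the orthogonal projection onto $U$. By \eqref{wick},
$$\per A=\pi^{-k}\int_UJ(u)\,\mathrm du,\qquad
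J(u)=\pi^{-n}\int_{\C^n}e^{-|g|^2-|\Pi g-u|^2}\prod_i|x_i^*g|^2\,\mathrm dg.$$
Fix $u\in U$. Choose independent $\eta_i$ with densities $p_{\omega_i}$ and means $x_i^*u$, and put $\alpha_i=|\omega_i|^2$. Let $\gamma_i$ be the diagonal entries of $A^{1/2}$. Since $A^{1/2}\ge A/\sqrt7$, we have $1/7\le\gamma_i^2\le1$. The rows of $A^{1/2}$ are unit vectors, so
$$\sum_i(1-\gamma_i^2)\le\|A^{1/2}-I\|_2^2\le\|A-I\|_2^2.$$
Consider the random vector $g$ with coordinates $g_i=u_i+(\eta_i-\E\eta_i)/\gamma_i$. Its density is at most $\prod p_{\omega_i}(\eta_i)$, and
$$\E|g|^2\le|u|^2+\sum_i\Var\eta_i+14\sum_i(1-\gamma_i^2),\qquad\E|\Pi g-u|^2\le14k.$$
Moreover $x_i^*g=\eta_i+w_i$, where $w_i$ is independent of $\eta_i$, has mean zero, and satisfies $\E|w_i|^2\le14(1-\gamma_i^2)$. Jensen's inequality with respect to the law of $g$ gives
$$\log J(u)\ge\E\Big(-|g|^2-|\Pi g-u|^2+\sum_i\log\frac{|x_i^*g|^2}{\pi p_{\omega_i}(\eta_i)}\Big).$$
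Using \eqref{tay} and $\E|\eta_i-\omega_i|^2-\Var\eta_i=\alpha_i/(1+\alpha_i)^2$, we get
$$\log J(u)\ge-|u|^2-14k-C\|A-I\|_2^2+\sum_i\left(\log(1+\alpha_i)+\frac{\alpha_i}{(1+\alpha_i)^2}\right).$$
Finally, $\log(1+\alpha)+\alpha/(1+\alpha)^2\ge\frac12\log(1+4\alpha)$, because the difference vanishes at 0 and its derivative has the sign of $3\alpha-\alpha^2+2\alpha^3\ge0$. As $4\alpha_i\ge|x_i^*u|^2$, the lemma follows on integrating over $U$.
\end{proof}

\begin{theorem}\label{lower}
For every correlation matrix $A$ we have $\per A\ge K(A)^c$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{bdd}
\log K(A)\le C\left(\log\per A+\|A-I\|_2^2\right)\qquad\text{if }\|A\|\le7.
\end{equation}
Define $h$ on $[0,1)$ by $h(0)=0$ and $h'(\mu)=\max\{0,(1-\mu)^{-1}-4\}$. Let $s$ minimize $\sum\ph(s_i)+\tr h(H)$ subject to $s_i>0$ and $H<I$. This function is continuously differentiable and tends to infinity at the boundary. With $Q=h'(H)\ge0$, stationarity reads
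$$q_i:=x_i^*Qx_i=\frac1{s_i}-2.$$
Hence $s_i\le\frac12$ and $H\le A/2$. So $A$ has at least $k$ eigenvalues greater than $3/2$, and $k\le4\|A-I\|_2^2$.

We estimate the expectation in Lemma~\ref{shift} by a change of Gaussian covariance, as in [YP, Zh]. Give $u\in U$ the covariance
$$Q'=\tfrac14(I-H)^{-1}|_U=\tfrac14Q|_U+I_U.$$
Since $\tr Q=\tr QH+\tr Q(I-H)\le\sum s_iq_i+k$, the relative entropy of this law with respect to the standard one is
$$\tr Q'-k-\log\det Q'\le\frac14\sum_is_iq_i-Y+2k.$$
If $X$ is exponential with mean 1 and $q\ge0$, then $\E\log(1+qX)\ge\frac12\log(1+2q)$. Indeed, the derivative of the left side is $\E\frac X{1+qX}\ge\frac1{1+2q}$ by Cauchy--Schwarz. Under the new law, $x_i^*u$ has variance at least $q_i/4$. By Jensen's inequality, the logarithm of the expectation in Lemma~\ref{shift} is therefore at least
$$\frac14\sum_i\left(\log\Big(1+\frac{q_i}2\Big)-s_iq_i\right)+Y-2k=\frac14\sum_i\ph(s_i)+Y-2k.$$
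Thus $\sum\ph(s_i)+Y\le C(\log\per A+\|A-I\|_2^2)$. On the other hand, \eqref{HS} and the bounds on $\ph$ give
$$\sum_i\ph(1-\mu_i)\le Y+C\sum_i\left(\mu_i-\tfrac12\right)^2\le Y+C\sum_i\ph(s_i)+C\|A-I\|_2^2.$$
Now \eqref{bdd} follows from \eqref{psi}.

For general $A$, take $\theta$ from Theorem~\ref{dil}. Monotonicity and homogeneity of $K$ give $K(A)\prod\theta_i\le K(A_\theta)$. Applying \eqref{bdd} to $A_\theta$, we obtain
$$\log K(A)\le\sum_i\log\frac1{\theta_i}+C\left(\log\per A_\theta+\|A_\theta-I\|_2^2\right)\le C\log\per A.$$
\end{proof}

\subsection{Schur powers}

We shall bound $\Lambda(A)$ by inserting the vectors $x_j$ into a tensor product one at a time. The next lemma estimates the cost of one insertion. It is essential that this cost is quadratic in $\frac12-s$.

\begin{lemma}\label{ins}
Let $0<s\le\frac12$ and $x,y\in\C^n$ with $|x|\ge1$. Suppose that
$$P=I-sxx^*-\frac s6(x-y)(x-y)^*$$
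is positive definite. Then, for every $m\ge1$, the operator
$$L=\sum_{p=1}^mP^{\otimes(p-1)}\otimes xx^*\otimes P^{\otimes(m-p)}$$
satisfies $\log\|L\|\le C\left(\ph(s)+s(|x|^2-1)+s|y|^2\right)$.
\end{lemma}

\begin{proof}
Expanding $I=(P+(I-P))^{\otimes m}$ shows that $sL\le I$. By \eqref{phi}, this settles the lemma unless
$$\delta:=1-2s\le\frac1{24}\qquad\text{and}\qquad|y|\le1,$$
which we now assume. Put $e=x/|x|$. For a matrix $M$, let $M^{(p)}$ be $M$ acting on the $p$-th factor of $(\C^n)^{\otimes(m-1)}$, and let $\widehat M=\sum_pM^{(p)}$. Write $\mathcal P=P^{\otimes(m-1)}$.

Let $\iota_p:(\C^n)^{\otimes(m-1)}\to(\C^n)^{\otimes m}$ insert $x$ at position $p$. For any tensors $v_1,\dots,v_m$ we have
$$\Big|\sum_p\iota_pv_p\Big|^2\le|x|^2\sum_pv_p^*\big(I+\widehat{ee^*}\big)v_p.$$
To see this, use an orthonormal basis of $\C^n$ containing $e$. A basis tensor with exactly $N$ factors equal to $e$ receives contributions from $N$ values of $p$, each from a basis tensor with $N-1$ such factors; now apply Cauchy--Schwarz. Since $L=\sum_p\iota_p\mathcal P\iota_p^*$, it follows that
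\begin{equation}\label{Lb}
\|L\|\le|x|^2\,\big\|\mathcal P^{1/2}\big(I+\widehat{ee^*}\big)\mathcal P^{1/2}\big\|.
\end{equation}

Put $P_0=I-sxx^*$ and $\beta=s|x|^2\in[s,1)$. Then
$$P^{-1}\ge P_0^{-1}+P_0^{-1}(P_0-P)P_0^{-1},\qquad P_0^{-1}=I+\frac\beta{1-\beta}ee^*,$$
and $\beta/(1-\beta)\ge s/(1-s)\ge1-2\delta$. Also $P_0^{-1}(x-y)=\lambda(e-w)$, where $\lambda=|x|/(1-\beta)$ and $w=P_0^{-1}y/\lambda$. Here $|w|\le|y|$ and $s\lambda^2\ge s/(1-s)^2\ge1$. Consequently
$$P^{-1}\ge I+M,\qquad M=(1-2\delta)ee^*+\tfrac16(e-w)(e-w)^*.$$
From $ee^*\le2(e-w)(e-w)^*+2ww^*$ and $4\delta\le1/6$ we get the first of the inequalities
$$ee^*\le M+4\delta ww^*,\qquad ww^*\le8M.$$
The second is Cauchy--Schwarz applied to $w=e-(e-w)$. With $X=\widehat{ww^*}$, it gives
$$\mathcal P^{-1}\ge I+\widehat M+\sum_{p<p'}M^{(p)}M^{(p')}\ge I+\widehat M+\frac{X^2-|w|^2X}{128}.$$
Therefore
$$I+\widehat{ee^*}\le\mathcal P^{-1}+\Big(4\delta+\frac{|w|^2}{128}\Big)X-\frac{X^2}{128}\le\mathcal P^{-1}+32\Big(4\delta+\frac{|w|^2}{128}\Big)^2I.$$
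As $\mathcal P\le I$, inequality \eqref{Lb} yields $\log\|L\|\le|x|^2-1+C(\delta^2+|y|^2)$. This suffices, since $\delta^2\le8\ph(s)$ and $s\ge23/48$.
\end{proof}

\begin{theorem}\label{upper}
For every correlation matrix $A$ we have $\Lambda(A)\le K(A)^C$.
\end{theorem}

\begin{proof}
Let $s$ attain the minimum in \eqref{psi}. Stationarity gives
$$\frac1{s_j}=x_j^*(I-H)^{-1}x_j\ge\frac1{1-x_j^*Hx_j}\ge\frac1{1-s_j},$$
so $s_j\le\frac12$. By \eqref{phi},
\begin{equation}\label{small}
k+Y+\sum_i\left(\mu_i-\tfrac12\right)^2\le C\Psi(s).
\end{equation}
Let $y_j$ be the orthogonal projection of $x_j$ onto $U$, and let $b_j=x_j-y_j$. Note that $\sum s_j|y_j|^2=\tr H|_U\le k$. Define
$$R_j=s_j\left(x_jx_j^*+\tfrac16b_jb_j^*\right),\qquad P_j=I-\sum_{i>j}R_i\qquad(P_n=I).$$
The matrix $\sum R_j$ equals $H$ on $U$ and $\frac76H$ on $U^\perp$. Hence $0<P_0\le\dots\le P_n$, and $E_j:=P_j^{-1}-I\ge0$.

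Consider the operators
$$T_j=\sum_{\sigma\in\mathfrak S_j}x_{\sigma(1)}x_{\sigma(1)}^*\otimes\dots\otimes x_{\sigma(j)}x_{\sigma(j)}^*.$$
Since $\mathcal S(A)$ is the Gram matrix of the tensors $x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$, we have $\Lambda(A)=\|T_n\|$. We obtain $T_j$ from $T_{j-1}$ by inserting the factor $x_jx_j^*$ at each of the $j$ positions and adding up. This operation preserves the order. By induction,
$$T_j\le\|L_1\|\cdots\|L_j\|\,P_j^{\otimes j},$$
where $L_j$ is the operator of Lemma~\ref{ins} for
$$m=j,\quad s=s_j,\quad x=P_j^{-1/2}x_j,\quad y=P_j^{-1/2}y_j,\quad P=P_j^{-1/2}P_{j-1}P_j^{-1/2}.$$
For these data, $|x|^2-1=x_j^*E_jx_j$ and $|y|^2\le|y_j|^2+2x_j^*E_jx_j+2b_j^*E_jb_j$. The lemma thus gives
\begin{equation}\label{sum}
\log\Lambda(A)\le C\Big(\sum_j\ph(s_j)+k+\sum_j\tr R_jE_j\Big).
\end{equation}

It remains to bound the last sum. The function $X\mapsto-\log\det(I-X)-\tr X$ is increasing on $0\le X<I$. Hence
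$$\log\frac{\det P_j}{\det P_{j-1}}=-\log\det\big(I-R_j-R_j^{1/2}E_jR_j^{1/2}\big)\ge-\log\det(I-R_j)+\tr R_jE_j.$$
Put $F(\mu)=-\log(1-\frac76\mu)$. We have $x_j^*R_jx_j\ge\frac76s_j-\frac13s_j|y_j|^2$, and $F'\le14/5$ on $[0,\frac12]$. So
$$-\log\det(I-R_j)\ge F(s_j)-s_j|y_j|^2.$$
Summing over $j$ and evaluating $\det P_0$, we find
$$\sum_j\tr R_jE_j\le Y+k+\sum_{\mu_i\le3/4}F(\mu_i)-\sum_jF(s_j).$$
Let $\ell$ be the tangent of the convex function $F$ at $\frac12$. Then $F\ge\ell$, while $F(\mu)\le\ell(\mu)+C(\mu-\frac12)^2$ on $[0,\frac34]$ and $\ell>0$ on $[\frac34,1]$. Moreover $\sum\ell(\mu_i)=\sum\ell(s_j)$, because $\sum\mu_i=\sum s_j$. Therefore
$$\sum_j\tr R_jE_j\le Y+k+C\sum_i\left(\mu_i-\tfrac12\right)^2.$$
By \eqref{small} and \eqref{sum}, $\log\Lambda(A)\le C\Psi(s)=C\log K(A)$.
\end{proof}

\section{Generalized matrix functions}\label{gmf}

We now return to Lieb's conjecture.

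\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $n$ and every $n\times n$ correlation matrix $A$,
$$\per A\le\Lambda(A)\le(\per A)^C.$$
In particular, $d^G_\chi(A)\le(\per A)^C$ for every subgroup $G\le\mathfrak S_n$ and every irreducible character $\chi$ of $G$, and $\per(A\circ B)\le(\per A)^C$ for every correlation matrix $B$.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{lower} and~\ref{upper} with \eqref{ray}.
\end{proof}

For any $A\ge0$ with $\prod a_{i,i}>0$, the theorem reads
$$\frac{d^G_\chi(A)}{\prod a_{i,i}}\le\left(\frac{\per A}{\prod a_{i,i}}\right)^C.$$

\bigskip\noindent{\bf Remark.} For correlation matrices we have shown that
$$c\log K(A)\le\log\per A\le C\log K(A).$$
So the logarithmic deficit in Marcus's inequality is determined, up to an absolute factor, by the convex program \eqref{psi} in $n$ variables.

\bigskip

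An exponent is needed in the bound on $\Lambda(A)$, and it cannot be close to 1.

\begin{theorem}\label{two}
For every $p<2$ there are correlation matrices $A$ and $B$ such that $\Lambda(A)\ge\per(A\circ B)>(\per A)^p$.
\end{theorem}

\begin{proof}
Fix an integer $d$, a number $\lambda>1$, and a sequence $v_1,v_2,\dots$ equidistributed on the unit sphere of $\C^d$. For large $n$, put $\delta=\lambda d/n$ and
$$A=(1-\delta)I+\delta\,(v_i^*v_j)_{i,j\le n},\qquad B=(v_j^*v_i)_{i,j\le n}.$$
Then $\per A=\E\prod_i(1-\delta+\delta|v_i^*g|^2)$, with $g$ standard Gaussian in $\C^d$. Write $g=\sqrt{n\tau}\,u$ with $|u|=1$. Let $X=d|v^*u|^2$, where $v$ is uniform on the sphere. The average of the logarithms of the $n$ factors is at most $\log(1+\lambda d\tau)$, and it tends to $\E\log(1+\lambda\tau X)$ uniformly in $u$ and in bounded $\tau$. By Laplace's method,
\begin{equation}\label{lapA}
\lim_{n\to\infty}\frac1n\log\per A=\max_{\tau\ge0}\big(\E\log(1+\lambda\tau X)-\tau\big).
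\end{equation}

The numbers $|v_i^*v_j|^2-1/d$ form the Gram matrix of the matrices $v_iv_i^*-I/d$. Hence $A\circ B\ge(1-\delta)I+(\lambda/n)\mathbf 1\mathbf 1^T$, where $\mathbf 1$ is the all-one vector. The same calculation gives
\begin{equation}\label{lapB}
\liminf_{n\to\infty}\frac1n\log\per(A\circ B)\ge\max_{\tau\ge0}\big(\log(1+\lambda\tau)-\tau\big).
\end{equation}
The variable $X$ is bounded, with $\E X=1$ and $\E X^2=2d/(d+1)$. As $\lambda\to1$, the maximum in \eqref{lapA} is asymptotic to $(\lambda-1)^2/(2\,\E X^2)$, and the one in \eqref{lapB} to $(\lambda-1)^2/2$. Choose $d$ with $2d/(d+1)>p$, then $\lambda$ close to 1, and then $n$ large.
\end{proof}

We propose the following replacement for the permanent-on-top conjecture.

\begin{conj}\label{conj}
Every correlation matrix $A$ satisfies $\Lambda(A)\le(\per A)^2$.
\end{conj}

By \eqref{ray}, this would contain Chollet's inequality $\per(A\circ B)\le\per A\cdot\per B$.

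For many groups, no exponent is needed at all. Recall that a \emph{base} of a permutation group is a nonempty set of points that is fixed pointwise only by the identity.

\begin{theorem}\label{base}
Let $G\le\mathfrak S_n$ be transitive with a base of at most $n/36$ points. Then every $A\ge0$ satisfies
\begin{equation}\label{abs}
\sum_{\sigma\in G}\prod_{i=1}^n|a_{i,\sigma(i)}|\le\per A.
\end{equation}
In particular, Lieb's conjecture \eqref{PD} holds for all characters of $G$ and of its subgroups.
\end{theorem}

\begin{proof}
We may assume that $A$ is a correlation matrix. Let $\Delta$ be such a base, and put $p=n/|\Delta|\ge36$. Take $\theta$ from Theorem~\ref{dil}, and set $h_{i,j}=|a_{i,j}|^p\theta_j/\theta_i$. Every point lies in $\rho\Delta$ for exactly $|G|/p$ elements $\rho\in G$, so
$$\prod_i|a_{i,\sigma(i)}|=\prod_ih_{i,\sigma(i)}^{1/p}=\prod_{\rho\in G}\Big(\prod_{i\in\rho\Delta}h_{i,\sigma(i)}\Big)^{1/|G|}.$$
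We sum over $\sigma$ and apply H\"older's inequality, in the manner of [Fi]. An element of $G$ is determined by its restriction to $\rho\Delta$. So the left side of \eqref{abs} is at most
$$\prod_{\rho\in G}\Big(\prod_{i\in\rho\Delta}\sum_jh_{i,j}\Big)^{1/|G|}=\prod_i\Big(\sum_jh_{i,j}\Big)^{1/p}.$$
Now $\sum_jh_{i,j}\le\theta_i^{-2}\big(1+\sum_{j\ne i}\theta_i\theta_j|a_{i,j}|^2\big)$. Hence the logarithm of the last product is at most
$$\frac1{36}\Big(2\sum_i\log\frac1{\theta_i}+\|A_\theta-I\|_2^2\Big)\le\log\per A.$$
The final assertion follows from $|\chi|\le\chi(1)$.
\end{proof}

A nontrivial group has a base of at most $\log_2|G|$ points, so the theorem covers all transitive groups of order at most $2^{n/36}$. It also covers groups of superexponential order.

\begin{cor}\label{blocks}
Let $G\le\mathfrak S_n$. Suppose that every orbit of length greater than 1 contains a block of imprimitivity, possibly the whole orbit, with at least $10^6$ points, on which the stabilizer of the block induces a primitive group that is neither alternating nor symmetric. Then \eqref{abs} holds, and so does \eqref{PD} for every $\chi$.
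\end{cor}

\begin{proof}
By \eqref{L}, we may assume that $G$ is transitive. Then $G$ is contained in a wreath product $G_0\wr\mathfrak S_m$, where $G_0$ is the given primitive group, of degree $d\ge10^6$. Mar\'oti [Mt] proved that a primitive group of degree $d$ not containing the alternating group has order less than $50d^{\sqrt d}$. So $G_0$ has a base of at most $6+\sqrt d\log_2d\le d/36$ points. One such base in each block gives a base of $G_0\wr\mathfrak S_m$, and Theorem~\ref{base} applies.
\end{proof}

We close with the history of the problem. For arbitrary subgroups, \eqref{PD} is known for $n\le3$ by the work of Bapat and Sunder [BS], and for $n=4$ by that of Zeng [Ze]. For $G=\mathfrak S_n$, Pate [P] proved it for $n\le13$ and for several infinite families of characters, and Li [Li] extended it to $n\le15$. The trivial character of $\mathfrak S_d\wr\mathfrak S_m$ gives Marcus's conjecture on permanents of permanents, a range of cases of which was proved by Tubbenhauer [T]. The diagonal copy of $\mathfrak S_m$ in $\mathfrak S_{2m}$, applied to block diagonal matrices, gives Chollet's conjecture, proved by Zhang [Zh].

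As far as we know, all earlier estimates valid for every pair $(G,\chi)$ lose a factor that is at least exponential in $n$. For instance, Anari, Gurvits, Oveis Gharan and Saberi [AGOS] showed that some diagonal matrix $D\ge A$ has $\det D\le e^{(1+\gamma)n}\per A$, where $\gamma$ is Euler's constant. This gives $\Lambda(A)\le e^{(1+\gamma)n}\per A$. Such bounds are the better ones when $\frac1n\log\per A$ is large. Theorem~\ref{main} does not depend on $n$ at all: on any family of correlation matrices with bounded permanents, all normalized generalized matrix functions are uniformly bounded.

\section*{References}
\noindent
[AGOS] N.\ Anari, L.\ Gurvits, S.\ Oveis Gharan, A.\ Saberi, Simply exponential approximation of the permanent of positive semidefinite matrices, Proc.\ 58th IEEE FOCS (2017), 914--925.

\medskip\noindent
[BS] R.\ B.\ Bapat, V.\ S.\ Sunder, An extremal property of the permanent and the determinant, Lin.\ Alg.\ Appl.\ 76 (1986), 153--163.

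\medskip\noindent
[BC] F.\ Barthe, D.\ Cordero-Erausquin, A Gaussian correlation inequality for plurisubharmonic functions, arXiv preprint (2022).

\medskip\noindent
[D] S.\ Drury, A counterexample to a question of Bapat and Sunder, Electron.\ J.\ Linear Algebra 31 (2016), 69--70.

\medskip\noindent
[Fi] H.\ Finner, A generalization of H\"older's inequality and some probability inequalities, Ann.\ Probab.\ 20 (1992), 1893--1901.

\medskip\noindent
[F] P.\ E.\ Frenkel, Pfaffians, hafnians and products of real linear functionals, Math.\ Res.\ Lett.\ 15 (2008), 351--358.

\medskip\noindent
[Li] Y.\ Li, Lieb's permanental dominance conjecture for ordinary immanants through order fifteen, arXiv:2609.13412.

\medskip\noindent
[L] E.\ H.\ Lieb, Proofs of some conjectures on permanents, J.\ Math.\ Mech.\ 16 (1966), 127--134.

\medskip\noindent
[Mar] M.\ Marcus, The permanent analogue of the Hadamard determinant theorem, Bull.\ Amer.\ Math.\ Soc.\ 69 (1963), 494--496.

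\medskip\noindent
[Mt] A.\ Mar\'oti, On the orders of primitive groups, J.\ Algebra 258 (2002), 631--640.

\medskip\noindent
[MO] \'A.\ D.\ Mart\'inez, O.\ Ortega-Moreno, Polarization problems and Coxeter systems, arXiv:2605.28744.

\medskip\noindent
[OG] F.\ Ouimet, D.\ Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234.

\medskip\noindent
[P] T.\ H.\ Pate, Tensor inequalities, $\xi$-functions and inequalities involving immanants, Lin.\ Alg.\ Appl.\ 295 (1999), 31--59.

\medskip\noindent
[Sc] I.\ Schur, \"Uber endliche Gruppen und Hermitesche Formen, Math.\ Z.\ 1 (1918), 184--207.

\medskip\noindent
[Sh] V.\ S.\ Shchesnovich, The permanent-on-top conjecture is false, Lin.\ Alg.\ Appl.\ 490 (2016), 196--201.

\medskip\noindent
[T] D.\ Tubbenhauer, Positivity in symmetric webs and block permanents, arXiv:2611.22058.

\medskip\noindent
[W] I.\ M.\ Wanless, Lieb's permanental dominance conjecture, in: The Physics and Mathematics of Elliott Lieb, EMS Press, 2022.

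\medskip\noindent
[YP] C.\ Yuan, P.\ A.\ Parrilo, Maximizing products of linear forms, and the permanent of positive semidefinite matrices, Math.\ Program.\ 193 (2022), 499--510.

\medskip\noindent
[Ze] S.\ Zeng, The general subgroup permanental-dominance conjecture in order four, arXiv:2608.21749.

\medskip\noindent
[Zh] T.\ Zhang, A solution to Chollet's permanent conjecture, arXiv:2612.07595.

\end{document}
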